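\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ta}{\theta}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Nonterminating elliptic Taylor expansions]{Nonterminating Elliptic Taylor Expansions\\ and a Nonterminating Frenkel--Turaev Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30E05; 33D15; 33E05; 33E20}

\begin{document}

\begin{abstract}
We extend the elliptic Taylor expansion and the interpolation formula of Schlosser and Yoo from finite-dimensional spaces to holomorphic functions. We determine for which bases $q$ such an extension holds, and we find its exact domain and rate of convergence. As an application, we sum the nonterminating ${}_{10}V_9$ series with $|q|=1$ as a single product of elliptic gamma functions. We also describe the region of convergence of this series, and prove that it diverges for almost all choices of a complex base and the parameters.
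\end{abstract}

\maketitle

\section{Introduction}

Schlosser \cite{Sch} lifted Ismail's Taylor theorem for the Askey--Wilson operator \cite{Is} to the elliptic level, using a difference operator of Rains \cite{Ra}. Schlosser and Yoo \cite{SY} made the iterates of this operator explicit and deduced an interpolation formula at the nodes $a,aq,\dots,aq^n$. Further interpolation formulas are due to Wang and Ma \cite{WM}. These results concern finite-dimensional spaces of elliptic functions, and so they produce terminating sums. Infinite expansions are known in the basic case $p=0$, see Ismail and Stanton \cite{IS} and, for the well-poised basis, Abdulsalam and Schlosser \cite{AS}.

In this paper we remove the restriction to finite dimensions while keeping $p\ne0$. What happens depends on the closure $H$ of the group generated by $q$ in the elliptic curve $\C^*/p^\Z$. If $H$ is one-dimensional, and the nodes and the poles of the basis fill different curves, then the expansion converges for every symmetric holomorphic function, on a domain which we determine exactly (Theorem~\ref{thm:main}). No arithmetic condition on $q$ is needed. In all remaining cases the expansion fails already for the Cauchy kernel (Theorem~\ref{thm:fail}). The convergence proof follows Walsh's method for rational interpolation \cite{Wal}. The closest earlier work is that of Magnus \cite[Section~3]{Ma}, see also \cite{Ma2}. He computed the relevant potentials for connected $H$, described informally the convergence of particular expansions, and remarked that a general step gives no convergence.

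We then turn to summations. Krotkov and Spiridonov \cite{KS} and Spiridonov \cite{Sp2} computed the radius of convergence of infinite very-well-poised elliptic series for one-dimensional $H$, under a Diophantine condition, and found convergent examples. In \cite[Section~4]{Sp2} it is asked whether the nonterminating ${}_8\phi_7$ summation has an elliptic analogue, and convergence for a general base is listed as open. For $|q|=1$ we obtain a nonterminating ${}_{10}V_9$ summation (Theorem~\ref{thm:sum}) and a nonterminating ${}_{12}V_{11}$ transformation (Corollary~\ref{cor:trans}). Theorem~\ref{thm:region} shows that, apart from a set of parameters of measure zero, this summation covers the whole region of convergence. Theorem~\ref{thm:ae} shows that the series diverges for almost all complex bases and parameters. The cases of the ${}_{10}V_9$ series that remain open are listed at the end of the paper.

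We begin by fixing notation and stating the finite results that we use.

\subsection{Elliptic hypergeometric series}
Throughout, $0<|p|<1$, and $q\in\C^*$ has infinite order in $E=\C^*/p^\Z$. We suppress $p$ and $q$ from the notation of \cite[Chapter~11]{GR} and write
\[
\ta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x),\qquad (x)_k=\prod_{j=0}^{k-1}\ta(xq^j).
\]
Several arguments, or an exponent $\pm1$, indicate a product. Put
\[
{}_{s+5}V_{s+4}(A;b_1,\dots,b_s)=\sum_{k\ge0}\frac{\ta(Aq^{2k})}{\ta(A)}\,
\frac{(A,b_1,\dots,b_s)_k}{(q,Aq/b_1,\dots,Aq/b_s)_k}\,q^k .
\]
We always impose $b_1\cdots b_5=A^2q$ for $s=5$, and $b_1\cdots b_7=A^3q^2$ for $s=7$. For a set $S$ of indices let $b_S=\prod_{i\in S}b_i$. Frenkel and Turaev \cite{FT}, \cite[Chapter~11]{GR} proved that
\begin{equation}\label{FT}
{}_{10}V_9(A;b_1,\dots,b_5)=\prod_{S\subseteq\{1,2,3\}}(Aq/b_S)_n^{(-1)^{|S|}}\qquad\text{if }b_4=q^{-n}.
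\end{equation}
They also proved that, if $b_3=q^{-n}$ and $\Lambda=A^2q/b_5b_6b_7$, then
\begin{equation}\label{FT2}
{}_{12}V_{11}(A;b_1,\dots,b_7)=\prod_{S\subseteq\{1,2\}}\left(\frac{(Aq/b_S)_n}{(\Lambda q/b_S)_n}\right)^{(-1)^{|S|}}
{}_{12}V_{11}(\Lambda;b_1,\dots,b_4,b_5',b_6',b_7'),
\end{equation}
where $b_i'=\Lambda b_i/A$.

\subsection{The elliptic Askey--Wilson operator}
We call $f$ \emph{symmetric} if $f(z)=f(1/z)=f(pz)$. Fix $q^{1/2}$ and define, as in \cite{Sch},
\[
\D_cf(z)=2q^{\frac12}z\,\frac{\ta(cq^{-\frac12}z^{\pm1},cq^{\frac12}z^{\pm1})}{\ta(q,z^2)}
\big(f(q^{\frac12}z)-f(q^{-\frac12}z)\big),\qquad
\D_c^{(k)}=\D^{(k-1)}_{cq^{3/2}}\D_c,
\]
with $\D_c^{(0)}$ the identity. Let $U$ be an open set invariant under $z\mapsto 1/z,\ pz,\ qz$. If $f$ is symmetric and holomorphic on $U$, then so is $\D_cf$ on $q^{1/2}U$, because the difference vanishes at the simple zeros of $\ta(z^2)$. By the maximum principle, $\D_c$ preserves locally uniform convergence.

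The basis functions, Taylor coefficients and Taylor sums are
\begin{gather}
\Phi_k(z)=\Phi_k(z;a,c)=\frac{(az,a/z)_k}{(cz,c/z)_k},\qquad T_nf=\sum_{k=0}^nf_k\Phi_k,\notag\\
f_k=\frac{(-1)^kq^{-k(k-1)/4}\ta(q)^k}{(2a)^k(q,c/a,acq^{k-1})_k}\,\big[\D_c^{(k)}f\big](aq^{k/2}).\label{coef}
\end{gather}
Iterating the lowering formula of \cite{Sch},
\[
\D_c\Phi_n(z;a,c)=-\frac{2a\,\ta(c/a,acq^{n-1},q^n)}{\ta(q)}\,\Phi_{n-1}(z;aq^{\frac12},cq^{\frac32}),
\]
shows that the $k$-th Taylor coefficient of $\Phi_n$ is $\delta_{kn}$. Let $W_c^n$ be the space of symmetric $f$ such that $(cz,c/z)_nf(z)$ is holomorphic on $\C^*$.

\begin{Theorem}[{\cite[Theorem~4.2]{Sch}, \cite[Theorem~2.6]{SY}}]\label{thm:finite}
If $f\in W_c^n$, then $f=T_nf=I_nf$, where
\[
I_nf(z)=\frac{(ac,c/a,aqz^{\pm1})_n}{(a^2q,q,cz^{\pm1})_n}\sum_{k=0}^nq^k\frac{\ta(a^2q^{2k})}{\ta(a^2)}
\frac{(q^{-n},a^2,aq/c,acq^n,az^{\pm1})_k}{(q,a^2q^{n+1},ac,aq^{1-n}/c,aqz^{\pm1})_k}\,f(aq^k).
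\]
\end{Theorem}

These finite identities are meromorphic in $q$, so the assumption $|q|<1$ made in \cite{Sch,SY} can be dropped.

\section{Nonterminating Taylor expansions and interpolation}

We give $E$ the flat metric $|d\log x|$, and denote by $\rho(x)$ the distance from $x$ to $1$. Let $L=-\log|p|$, and define $\xi(x)$ by $|x|=|p|^{\xi(x)}$. The function
\begin{equation}\label{green}
G(x)=\log|\ta(x)|-\tfrac L2\big(\xi(x)^2-\xi(x)+\tfrac16\big)
\end{equation}
is the Green function of $E$. It is symmetric, has mean zero, and satisfies $\Delta G=2\pi\delta_1-1/L$. It is smooth away from $1$, and $G-\log\rho$ is smooth near $1$. Put
\[
S_k(x)=\sum_{j=0}^{k-1}G(xq^j).
\]
The quadratic terms in \eqref{green} contribute to $\log|\Phi_k(z)|$ an amount independent of $z$. Hence
\begin{equation}\label{logPhi}
\log|\Phi_k(z)|=S_k(az)+S_k(a/z)-S_k(cz)-S_k(c/z)+\text{const}_k .
\end{equation}

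Let $H$ be the closure of $q^\Z$ in $E$. Either $H=E$, or $H$ is one-dimensional. In the second case $H$ is the kernel of a continuous homomorphism $\chi$ from $E$ onto $\R/\Z$, unique up to sign, and we set
\[
\lambda=\frac1{L|\nabla\chi|^2},\qquad g(t)=\{t\}(1-\{t\}),\qquad \overline G(x)=\int_HG(xv)\,dv,
\]
where $\{t\}$ is the fractional part and $dv$ has mass one. The basic example is $|q|=1$, where $\chi=\xi \bmod 1$ and $\lambda=L$.

Let $K$ be the number of components of a one-dimensional $H$. Fix an isomorphism $\varphi$ of its identity component $H_0$ with the unit circle, and write $u=\varphi(q^K)=e^{2\pi i\vartheta}$. Then $\vartheta$ is irrational. We call $k=Kn$ a \emph{return time} if $n$ is the denominator of a convergent of $\vartheta$. Along the return times, $q^k\to1$ in $E$.

\begin{Lemma}\label{lem:S}
Let $H$ be one-dimensional. Then:
\begin{itemize}
\item[(i)] $\overline G(x)=\frac\lambda2\big(g(\chi(x))-\frac16\big)$.
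\item[(ii)] $S_k(x)\le k\overline G(x)+o(k)$ uniformly on $E$, and $S_k(x)=k\overline G(x)+o(k)$ locally uniformly on $E\setminus H$.
\item[(iii)] For fixed $x\notin H$, $S_k(x)=k\overline G(x)+O(1)$ along the return times.
\end{itemize}
\end{Lemma}

\begin{proof}
The Fourier coefficient of $G$ at a nontrivial character $e^{2\pi i\psi}$ is $-1/(4\pi^2L|\nabla\psi|^2)$. Averaging over $H$ retains the characters with $\psi=n\chi$. Now (i) follows from
\begin{equation}\label{fourier}
g(t)=\frac16-\sum_{n\ge1}\frac{\cos2\pi nt}{\pi^2n^2},
\end{equation}
since both sides of (i) are continuous.

For continuous $F$ on $E$, the averages $k^{-1}\sum_{j<k}F(xq^j)$ tend to $\int_HF(xv)\,dv$ uniformly in $x$. We apply this to $F=\max(G,-M)$. As $M\to\infty$, the limits decrease to $\overline G$, uniformly by Dini's theorem. If $x$ lies in a compact subset of $E\setminus H$ and $M$ is large, then $F=G$ on $xH$. This proves (ii).

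The Denjoy--Koksma inequality \cite[Chapter~VI]{He} states that the sum of a function $F$ on the circle over $n$ consecutive points of a rotation orbit differs from $n\int F$ by at most the variation of $F$, if $n$ is the denominator of a convergent. Applied to the smooth function $v\mapsto S_K(xv)$ on $H_0$, it gives (iii).
\end{proof}

Suppose now that $H$ is one-dimensional and $\chi(a)\ne\pm\chi(c)$. Then no denominator in \eqref{coef} vanishes. With $\|t\|$ the distance from $t$ to $\Z$, define the \emph{height}
\[
h(z)=\begin{cases}\|\chi(z)\|&\text{if }\|\chi(a)\|<\|\chi(c)\|,\\ \frac12-\|\chi(z)\|&\text{otherwise.}\end{cases}
\]
The zeros of $\Phi_k$ have height $h(a)$, the poles have height $h(c)$, and $h(a)<h(c)$. We also put
\[
\mu(z)=\min\big(\max(h(z),h(a)),\,h(c)\big).
\]

\begin{Lemma}\label{lem:Phi}
There are constants $C_k>0$ such that $|\Phi_k(z)|=C_k\,e^{\lambda k\mu(z)+o(k)}$, locally uniformly on the set where $h(z)\notin\{h(a),h(c)\}$. The upper bound holds locally uniformly on the set where $h(z)\ne h(c)$.
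\end{Lemma}

\begin{proof}
For $s,t\in[0,\frac12]$ we have $g(s+t)+g(s-t)=2\max(s,t)-2s^2-2t^2$. So, up to an additive constant, $\overline G(az)+\overline G(a/z)-\overline G(cz)-\overline G(c/z)$ equals
\[
\lambda\max(\|\chi(a)\|,\|\chi(z)\|)-\lambda\max(\|\chi(c)\|,\|\chi(z)\|).
\]
In both cases of the definition of $h$, this is $\lambda\mu(z)$ plus a constant. Now use \eqref{logPhi} and Lemma~\ref{lem:S}(ii).
\end{proof}

For $h(a)<r\le h(c)$, let $U_r=\{z\colon h(z)<r\}$, and let $\OO_r$ be the space of symmetric holomorphic functions on $U_r$. It contains $W_c^n$ for every $n$. For example, if $|q|=1$ and $h=\|\xi\|$, then $\OO_r$ is the space of all holomorphic functions on the annulus $|p|^r<|z|<|p|^{-r}$ with $f(z)=f(1/z)$.

\begin{Theorem}\label{thm:main}
Let $H$ be one-dimensional, $\chi(a)\ne\pm\chi(c)$, and $h(a)<r\le h(c)$.
\begin{itemize}
\item[(i)] Every $f\in\OO_r$ has the expansion
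\[
f(z)=\sum_{k=0}^\infty f_k\,\frac{(az,a/z)_k}{(cz,c/z)_k},
\]
with $f_k$ given by \eqref{coef}. It converges absolutely and locally uniformly on $U_r$, and
\[
\limsup_{n\to\infty}|f(z)-T_nf(z)|^{1/n}\le e^{-\lambda(r-\mu(z))}.
\]
\item[(ii)] The map $f\mapsto(f_k)$ is a bijection from $\OO_r$ onto the set of sequences satisfying $\limsup(C_k|f_k|)^{1/k}\le e^{-\lambda r}$.
\item[(iii)] Suppose that $r<h(c)$ and that $f\in\OO_r$ extends to no $U_{r'}$ with $r'>r$. Then
\[
\limsup_{k\to\infty}|f_k\Phi_k(z)|^{1/k}=e^{\lambda(\mu(z)-r)}\qquad\text{if }h(z)\notin\{h(a),h(c)\}.
\]
In particular, the series diverges at every $z$ with $h(z)>r$ and $h(z)\neq h(c)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $X$ be a symmetric elliptic function of order two which is finite at all points $aq^j$ and $cq^j$. It identifies $E/(z\sim1/z)$ with the Riemann sphere. Put $x_j=X(aq^j)$, $y_j=X(cq^j)$, $x=X(z)$ and $t=X(w)$. Comparing divisors, we see that $\Phi_k(z)$ is a constant multiple of $\prod_{j<k}(x-x_j)/(x-y_j)$. We claim that
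\begin{gather}
\frac1{t-x}=\frac1{t-x_0}+\sum_{k=1}^n\left(\frac1{t-x_k}-\frac1{t-y_{k-1}}\right)\frac{\Phi_k(z)}{\Phi_k(w)}+R_n(z,w),\label{kernel}\\
R_n(z,w)=\frac{\Phi_n(z)}{\Phi_n(w)}\,\frac{x-x_n}{(t-x_n)(t-x)}.\notag
\end{gather}
This is clear for $n=0$. Moreover,
\[
R_{k-1}-R_k=\frac{\Phi_k(z)}{\Phi_k(w)}\,\frac1{t-x}\left(\frac{x-y_{k-1}}{t-y_{k-1}}-\frac{x-x_k}{t-x_k}\right),
\]
which is the $k$-th term of the sum. So \eqref{kernel} holds, for any $q$.

We choose the poles of $X$ at height $h(c)$. Then $X(U_r)$ is an open subset of $\C$ containing no $y_j$, and $f=F\circ X$ with $F$ holomorphic on $X(U_r)$. Fix $s$ with $h(a)<s<r$. Take a cycle $\mathcal C$ in $X(U_r)\setminus X(\overline{U_s})$ which winds once around the points of the compact set $X(\overline{U_s})$, and does not wind around any point outside $X(U_r)$. We multiply \eqref{kernel} by $F(t)/2\pi i$ and integrate. For $z\in U_s$ this gives
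\[
f(z)=\sum_{k=0}^nc_k\Phi_k(z)+\frac1{2\pi i}\int_{\mathcal C}R_n(z,w)F(t)\,dt,
\]
with $c_k$ independent of $z$ and $n$.

The points $x_j$ and $y_j$ stay at a positive distance from $\mathcal C$, and $s<h(w)<r$ on $\mathcal C$. Lemma~\ref{lem:Phi} therefore shows that $C_k|c_k|\le e^{-\lambda ks+o(k)}$, and that the integral is at most $e^{-\lambda n(s-\mu(z))+o(n)}$ in modulus. Thus $f=\sum c_k\Phi_k$ absolutely and locally uniformly on $U_s$. We may apply \eqref{coef} term by term, and find $c_k=f_k$. Letting $s\to r$ proves (i) and the bound in (ii).

Conversely, if $(c_k)$ satisfies that bound, then $\sum c_k\Phi_k$ converges locally uniformly on $U_r$ by Lemma~\ref{lem:Phi}. Its sum lies in $\OO_r$ and has the Taylor coefficients $c_k$. This proves (ii). In (iii) the bound must be an equality, since otherwise (ii) would extend $f$. Lemma~\ref{lem:Phi} completes the proof.
\end{proof}

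The interpolation formula of Schlosser and Yoo extends in the same way.

\begin{Corollary}
In the setting of Theorem~\ref{thm:main}, suppose that $a^2q^j\notin p^\Z$ for $j\ge0$. Then $I_nf=T_nf$ for all $f\in\OO_r$. In particular, $I_nf\to f$ locally uniformly on $U_r$, at the rate given in Theorem~\ref{thm:main}{\rm(i)}.
\end{Corollary}

\begin{proof}
Since $\Phi_k(aq^j)=0$ for $k>j$, the functions $f$ and $T_nf$ agree at $a,\dots,aq^n$. We apply Theorem~\ref{thm:finite} to $T_nf\in W_c^n$.
\end{proof}

\subsection{The remaining cases}
We now show that the hypotheses on $q$, $a$ and $c$ cannot be relaxed. With $X$ as above, consider the Cauchy kernel $\kappa_w(z)=1/(X(w)-X(z))$.

\begin{Theorem}\label{thm:fail}
Assume that none of $a^2q^j$, $acq^j$, $cq^j/a$ with $j\in\Z$ lies in $p^\Z$. Suppose that $H=E$, or that $H$ is one-dimensional and $\chi(a)=\pm\chi(c)$. Then, for almost all $(z,w)\in E\times E$, the Taylor series of $\kappa_w$ does not converge to $\kappa_w(z)$ at $z$.
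\end{Theorem}

\begin{proof}
For generic $w$, the right-hand side of \eqref{kernel} without $R_n$ lies in $W_c^n$ and agrees with $\kappa_w$ at $a,\dots,aq^n$. The coefficients $f_0,\dots,f_n$ in \eqref{coef} depend only on the values of $f$ at these points. Hence $\kappa_w(z)-T_n\kappa_w(z)=R_n(z,w)$, and
\[
|R_n(z,w)|=\frac{e^{\ell_n(z)-\ell_n(w)}}{|X(w)-X(z)|},\qquad \ell_n(z)=\log|\Phi_n(z)(X(z)-x_n)|.
\]

In the one-dimensional case, $\overline G(az)+\overline G(a/z)=\overline G(cz)+\overline G(c/z)$ for all $z$. Let $\chi(z),\chi(w)\ne\pm\chi(a)$. By \eqref{logPhi} and Lemma~\ref{lem:S}(iii), $\ell_n(z)-\ell_n(w)$ is bounded along the return times, where $x_n\to x_0$. So $R_n(z,w)\not\to0$.

Now let $H=E$. By \eqref{logPhi} and telescoping, $\ell_n(qz)-\ell_n(z)$ is a sum of a bounded number of terms $\pm G(vz)$, with $v$ depending on $n$. It is therefore bounded in $L^1(E)$, uniformly in $n$. Suppose that $\ell_n(z)-\ell_n(w)\to-\infty$ on a set $\Omega$ of positive measure. Then it tends to $-\infty$ in measure on each translate of $\Omega$ by an element $(q^i,q^j)$. These elements are dense in $E\times E$, so finitely many translates cover more than half of $E\times E$. But $\ell_n(z)-\ell_n(w)$ is antisymmetric, hence nonnegative on at least half of $E\times E$. This is a contradiction.
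\end{proof}

\section{Summations involving elliptic gamma functions}

For one-dimensional $H$ we set
\[
B=\limsup_{k\to\infty}\frac1k\log\frac1{\rho(q^k)}\in[0,\infty].
\]
In this section $|q|=1$, so that $\rho(q^k)$ may be replaced by $|1-q^k|$. We have $B=0$ for almost every $q$ on the unit circle. Felder and Varchenko \cite{FV} observed that the series for the logarithm of the elliptic gamma function can converge for such bases. Following them, we define
\[
\Gamma(x)=\exp\sum_{n=1}^\infty\frac{x^n-(pq/x)^n}{n(1-p^n)(1-q^n)}\qquad\text{on}\quad
\mathcal A=\{x\colon |p|e^B<|x|<e^{-B}\}.
\]
This function is holomorphic and has no zeros on $\mathcal A$. It satisfies $\Gamma(qx)=\ta(x)\Gamma(x)$, since $\log\ta(x)=-\sum_{n\ge1}(x^n+(p/x)^n)/(n(1-p^n))$ for $|p|<|x|<1$.

\begin{Theorem}\label{thm:sum}
Let $|q|=1$, $b_1\cdots b_5=A^2q$ and $|b_i|=|p|^{\beta_i}$. Suppose that
\begin{equation}\label{cross}
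|\beta_1|+|\beta_2|+|\beta_3|+|\beta_4|+|\beta_5-1|<1-2B/L.
\end{equation}
Then the ${}_{10}V_9$ series converges absolutely, and
\begin{equation}\label{sum}
{}_{10}V_9(A;b_1,\dots,b_5)=
\frac{\prod\limits_{1\le i\le4}\Gamma(Aq/b_i)\prod\limits_{1\le i<j<l\le4}\Gamma(Aq/b_ib_jb_l)}
{\Gamma(Aq)\,\Gamma(Aq/b_1b_2b_3b_4)\prod\limits_{1\le i<j\le4}\Gamma(Aq/b_ib_j)}.
\end{equation}
\end{Theorem}

\begin{proof}
The sixteen arguments $Aq/b_S$ have $\xi(Aq/b_S)=\frac12(\beta_5\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$. So \eqref{cross} says exactly that they all lie in $\mathcal A$. Since $Aq/b_5=b_1b_2b_3b_4/A$, it also follows that no denominator in the series vanishes.

Write $b_3=az$, $b_4=a/z$ and $c=Aq/a$. The series becomes $\sum v_k\Phi_k(z)$ with $v_k$ independent of $z$, and the right-hand side of \eqref{sum} becomes
\[
f(z)=\prod_{S\subseteq\{1,2\}}\left(\frac{\Gamma(cz/b_S)\,\Gamma(c/zb_S)}{\Gamma(ca/b_S)\,\Gamma(c/ab_S)}\right)^{(-1)^{|S|}}.
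\]
Here $\xi(c/b_S)=\frac12(\beta_5\pm\beta_1\pm\beta_2)$. Put
\[
r=\tfrac12\big(1-|\beta_1|-|\beta_2|-|\beta_5-1|\big)-B/L .
\]
Then $f$ is holomorphic for $|\xi(z)|<r$, and $\|\xi(c)\|\ge r$. By \eqref{cross},
\[
\max(|\xi(a)|,|\xi(z)|)=\tfrac12(|\beta_3|+|\beta_4|)<r.
\]
Thus $h=\|\xi\|$, $h(a)<r\le h(c)$, $f\in\OO_r$ and $z\in U_r$. We apply Theorem~\ref{thm:main} to $f$. It remains to show that $f_k=v_k$.

At $z=aq^n$ we have $b_4=q^{-n}$, and $\Gamma(xq^n)=(x)_n\Gamma(x)$ turns the right-hand side of \eqref{sum} into that of \eqref{FT}. Hence
\[
\sum_{k=0}^nv_k\Phi_k(aq^n)=f(aq^n)=\sum_{k=0}^nf_k\Phi_k(aq^n)\qquad(n\ge0).
\]
If $a^2q^j\notin p^\Z$ for all $j\ge1$, then $\Phi_n(aq^n)\ne0$, and $f_k=v_k$ follows by induction. For the remaining values of $a$ we use that $f_k$ and $v_k$ are continuous in $a$ when $c$, $b_1$, $b_2$ and $b_5=c^2/qb_1b_2$ are fixed.
\end{proof}

\begin{Remark}
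The nonterminating ${}_8\phi_7$ summation for $|q|<1$ involves two series \cite[(II.25)]{GR}. In \cite{AS} the second series arises from a function vanishing at all the nodes. Here the nodes accumulate inside the domain, so there is no such function, and one series suffices.
\end{Remark}

The next proof uses the identity theorem, in the manner of Ismail's proof of the ${}_1\psi_1$ summation \cite{Is2}.

\begin{Corollary}\label{cor:trans}
Let $|q|=1$ and $|b_2|,|b_3|\ne1$, and define $\Lambda$ and $b_i'$ as in \eqref{FT2}. Suppose that $Aq/b_S$ and $\Lambda q/b_S$ lie in $\mathcal A$ for all $S\subseteq\{1,2,3\}$, and that the terms of both series below are finite and decay geometrically. Then
\[
{}_{12}V_{11}(A;b_1,\dots,b_7)=\prod_{S\subseteq\{1,2,3\}}\left(\frac{\Gamma(\Lambda q/b_S)}{\Gamma(Aq/b_S)}\right)^{(-1)^{|S|}}
{}_{12}V_{11}(\Lambda;b_1,\dots,b_4,b_5',b_6',b_7').
\]
\end{Corollary}

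\begin{proof}
Write $b_2=az$ and $b_3=a/z$, and let $s=\max(|\xi(a)|,|\xi(z)|)$. The two series are expansions in $\Phi_k(z;a,c)$, with $c=Aq/a$ and $c=\Lambda q/a$ respectively. In both cases $s<\xi(c)<1-s$. Hence $h=\|\xi\|$ and $\mu(z)=s<h(c)$, and also $h(z)\ne h(a)$ because $|b_2|,|b_3|\ne1$.

By Lemma~\ref{lem:Phi} and Theorem~\ref{thm:main}(ii), geometric decay at the given point implies that both series are holomorphic on an annulus $|\xi(z)|<r$ with $r>s$. So is the product of gamma functions, if $r$ is close to $s$. At $z=aq^n$ the identity reduces to \eqref{FT2}. These points accumulate in the annulus, so it holds throughout.
\end{proof}

\section{Convergence of the ${}_{10}V_9$ series}

Let $t_k$ be the $k$-th term of ${}_{10}V_9(A;b_1,\dots,b_5)$. For any $q$ we have
\begin{equation}\label{logt}
\log|t_k|=G(Aq^{2k})-G(A)+S_k(A)-S_k(q)+\sum_{i=1}^5\big(S_k(b_i)-S_k(Aq/b_i)\big).
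\end{equation}
Indeed, put $\sigma=\xi(q)$. By the balancing condition, the quadratic terms in \eqref{green} contribute $-2Lk\sigma(\xi(A)+k\sigma-1)$ from the factorials, and $Lk\sigma(2\xi(A)+2k\sigma-1)$ from $\ta(Aq^{2k})/\ta(A)$. Their sum $Lk\sigma$ cancels $\log|q^k|$.

\subsection{The region of convergence}
Let $H$ be one-dimensional. Choose real representatives $\alpha$ of $\chi(A)$ and $\beta_i$ of $\chi(b_i)$ with $2\alpha=\beta_1+\dots+\beta_5$. The vector $\beta$ is determined up to an integer vector of even sum. Hence
\[
\delta=\min\Big\{\sum_{i=1}^5|\beta_i-m_i|\colon m\in\Z^5,\ m_1+\dots+m_5\text{ odd}\Big\}
\]
is independent of the choices. By \eqref{logt} and Lemma~\ref{lem:S}(i), the expected growth rate of $t_k$ is
\[
\gamma=\frac\lambda2\Big(g(\alpha)+\sum_{i=1}^5\big(g(\beta_i)-g(\alpha-\beta_i)\big)\Big),
\]
as found in \cite{KS,Sp2}. We first determine its sign.

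\begin{Lemma}\label{lem:gamma}
If $\delta\le1$, then $\gamma=\lambda(\delta-1)/2$. If $\delta\ge1$, then $\gamma\ge0$.
\end{Lemma}

\begin{proof}
Let $\delta\le1$. We may assume that the minimum is attained at $m=(0,0,0,0,1)$. Then $\alpha$ and $\alpha-\beta_i$ for $i\le4$ lie in $[0,1]$, and $\alpha-\beta_5\in[-1,0]$. We use $g(t)=|t|-t^2$ on $[-1,1]$, together with $g(\beta_5)=g(\beta_5-1)$. The quadratic terms cancel because $2\alpha=\sum\beta_i$, and the rest gives $2\gamma/\lambda=\delta-1$.

Let $\delta\ge1$. Both $\gamma$ and $\delta$ are unchanged under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. Using this and a change of representatives, we may assume $\beta\in[0,1]^5$. Put $s=\alpha-1$. The vertices $m$ of the cube with one, three and five entries equal to $1$ give, respectively,
\[
\beta_i\le\alpha,\qquad \beta_i+\beta_j\ge s\quad(i\ne j),\qquad s\le1.
\]
On $[0,2]$ we have $g(t)=t-t^2+2(t-1)^+$, where $t^+=\max(t,0)$. It follows that
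\[
\gamma/\lambda=s^+-\sum_{i=1}^5(s-\beta_i)^+.
\]
This vanishes if $s\le0$. If $s>0$, let $J=\{i\colon\beta_i<s\}$. We need $\sum_{i\in J}\beta_i\ge(|J|-1)s$. This is trivial for $|J|\le1$ and was just shown for $|J|=2$. For $|J|\ge3$,
\[
\sum_{i\in J}\beta_i\ge2\alpha-(5-|J|)=2s+|J|-3\ge(|J|-1)s.\qedhere
\]
\end{proof}

The factor $(q)_k$ introduces small divisors. Part (i) of the next lemma goes back to Hardy and Littlewood \cite{HL}, and estimates like (ii) appear in Lubinsky's work \cite{Lu}. We include proofs.

\begin{Lemma}\label{lem:sudler}
Let $u=e^{2\pi i\vartheta}$ with $\vartheta$ irrational, $P_n=\prod_{j=1}^n|1-u^j|$, and $B_u=\limsup n^{-1}\log|1-u^n|^{-1}$.
\begin{itemize}
\item[(i)] $\liminf n^{-1}\log P_n\ge-B_u$.
\item[(ii)] There is an infinite sequence of denominators $n$ of convergents of $\vartheta$ along which $P_n=O(n|1-u^n|)$ and $n^{-1}\log|1-u^n|^{-1}\to B_u$.
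\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows by comparing radii of convergence in Euler's identity of formal power series
\[
\sum_{n\ge0}\frac{x^n}{(1-u)\cdots(1-u^n)}=\exp\sum_{n\ge1}\frac{x^n}{n(1-u^n)}.
\]

For (ii), let $a_1,a_2,\dots$ be the partial quotients of $\vartheta$, let $m/n$ be the $\nu$-th convergent, and put $M=\max(a_1,\dots,a_\nu)$. Then $\varepsilon=n\vartheta-m$ satisfies $|\varepsilon|<1/(a_{\nu+1}n)$. Let $m'$ be the inverse of $m$ modulo $n$. We use $\prod_{j=1}^{n-1}2|\sin(\pi jm/n)|=n$ and the concavity of $\log\sin\pi t$ on $(0,1)$ to get
\[
\log\frac{P_{n-1}}n\le\pi\varepsilon\sum_{j=1}^{n-1}\frac jn\cot\frac{\pi jm}n
=2\pi\varepsilon\sum_{1\le l<n/2}\Big(\Big\{\frac{lm'}n\Big\}-\frac12\Big)\cot\frac{\pi l}n .
\]
Up to sign and modulo $1$, we have $m'/n=[0;a_\nu,\dots,a_1]$. Ostrowski's estimate \cite[Chapter~2, Section~3]{KN} therefore gives $\sum_{l\le N}(\{lm'/n\}-\frac12)=O(M\log2N)$ for $N<n$. The successive differences of the cotangents are $O(n/l^2)$, so partial summation bounds the last sum by $O(Mn)$. Thus $P_{n-1}\le n\,e^{O(M/a_{\nu+1})}$.

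If $B_u=0$, we choose infinitely many $\nu$ for which $M/a_{\nu+1}$ is bounded. All $\nu$ will do if the partial quotients are bounded, and otherwise we take those $\nu$ where $a_{\nu+1}$ is a new maximum. If $B_u>0$, the upper limit is attained along denominators of convergents. Along these, $a_{\nu+1}$ is exponentially large in $n$, while $M\le n$.
\end{proof}

\begin{Theorem}\label{thm:region}
Let $H$ be one-dimensional.
\begin{itemize}
\item[(i)] If $\delta<1-2B/\lambda$, then the ${}_{10}V_9$ series converges absolutely.
\item[(ii)] Suppose that none of $A$, $b_i$, $A/b_i$ lies in $H$. If $\delta\ge1$ or $\delta>1-2B/\lambda$, then its terms do not tend to zero.
\end{itemize}
In particular, for $B=0$ and parameters as in {\rm(ii)}, the series converges if and only if $\delta<1$.
\end{Theorem}

\begin{proof}
Take $u=\varphi(q^K)$, so that $B_u=KB$. The function equal to $G-\log|1-\varphi|$ on $H_0$ and to $G$ on $H\setminus H_0$ is smooth on $H$, with mean $\overline G(1)$. As in Lemma~\ref{lem:S},
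\[
S_k(q)=\log P_{\lfloor k/K\rfloor}+k\overline G(1)+o(k),
\]
and the error is $O(1)$ along the return times.

If $\delta<1$, then $A$ and $A/b_i$ are not in $H$, because the inclusions at the start of the proof of Lemma~\ref{lem:gamma} are then strict. So \eqref{logt}, Lemma~\ref{lem:S}(ii) and Lemma~\ref{lem:sudler}(i) give $\log|t_k|\le k(\gamma+B)+o(k)$. In case (i) we have $\gamma+B<0$ by Lemma~\ref{lem:gamma}.

For (ii), let $k=Kn$ with $n$ as in Lemma~\ref{lem:sudler}(ii). By \eqref{logt} and Lemma~\ref{lem:S}(iii),
\[
\log|t_k|\ge k\gamma-\log\big(n|1-u^n|\big)-O(1).
\]
If $\delta\ge1$, this is bounded below, since $\gamma\ge0$ and $n|1-u^n|\le2\pi$. If $1-2B/\lambda<\delta<1$, it tends to $+\infty$, since $\gamma+B>0$.
\end{proof}

\begin{Remark}\label{rem:whole}
The terms $t_k$ do not change when the parameters are multiplied by integer powers of $p$ in a way that preserves the balancing condition \cite{Sp1}. For $|q|=1$, such shifts turn the condition $\delta<1-2B/L$ into \eqref{cross}. So \eqref{sum} evaluates the series on the whole region in Theorem~\ref{thm:region}(i). The terms are also modular invariant \cite{FT,Sp1}. Since a change of basis of the period lattice maps any connected one-dimensional $H$ to the unit circle, the same formula covers all these bases.
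\end{Remark}

\begin{Remark}
The estimate used for Theorem~\ref{thm:region}(i) applies equally to ${}_{12}V_{11}$, with seven indices in $\gamma$. For $|q|=1$, $\alpha=\frac12$ and $\beta=(0,0,0,1,\frac16,\frac16,\frac16)$ it gives $\gamma=-L/2$ for both series in Corollary~\ref{cor:trans}. So for $B=0$ the hypotheses of that corollary hold on a nonempty open set.
\end{Remark}

\begin{Remark}
Spiridonov \cite[Section~2]{Sp2} asked whether the six ${}_{10}V_9$ series with base $q$ in the residue expansion of the elliptic beta integral can all have radius of convergence greater than $1$. Their growth rates are $\gamma_j=\frac\lambda2\sum_{l=1}^6\big(g(\phi_j+\phi_l)-g(\phi_j-\phi_l)\big)$ for certain real $\phi_j$. By \eqref{fourier},
\[
\sum_{j=1}^6\gamma_j=\frac\lambda{\pi^2}\sum_{n\ge1}\frac1{n^2}\Big(\sum_{j=1}^6\sin2\pi n\phi_j\Big)^2\ge0,
\]
so the answer is negative.
\end{Remark}

\subsection{Divergence for a general base}
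For almost every complex $q$ we have $H=E$. Then the formal growth rate in \eqref{logt} is zero, because $G$ has mean zero, and a root test cannot decide convergence. We compare $q$ with nearby torsion points instead.

\begin{Theorem}\label{thm:ae}
Fix $p$. For almost every $(q,A,b_1,\dots,b_4)\in(\C^*)^6$, the terms of ${}_{10}V_9(A;b_1,\dots,b_5)$ do not tend to zero.
\end{Theorem}

\begin{proof}
We use logarithmic coordinates. Let $Q$ be a small disc of values of $q$, and $Y$ a small ball of values of $(A,b_1,\dots,b_4)$. Below, $c$, $C$, $\eta$, $\eta'$ and the implied constants are positive and depend only on $p$. We show that, for all large $N$,
\begin{equation}\label{goal}
\sup_{k>N}|t_k|\ge c\quad\text{on a subset of $Q\times Y$ of measure at least }c|Q||Y|.
\end{equation}
Then $\limsup|t_k|\ge c$ on a fixed proportion of every $Q\times Y$, and the Lebesgue density theorem finishes the proof.

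\emph{Step 1: torsion points.} Put $r=\eta N^{-1/2}$. The set where $\rho(q^j)<r$ consists of discs of radius $r/j$ around the $j$-torsion points. For $j\ge j_0(Q)$ it meets $Q$ in measure $O(r^2|Q|)$, and the finitely many smaller $j$ contribute $o(1)$ as $N\to\infty$. So if $\eta$ is small, then at least half of the $q\in Q$ have $\rho(q^j)\ge r$ for $1\le j\le N$.

For such a $q$, let $k\ge1$ be minimal with $\rho(q^k)<r$. The points $1,q,\dots,q^{k-1}$ are $r$-separated, so $N<k\le CN$. Write $q=q_0e^{\varepsilon/k}$ with $q_0^k=1$ in $E$ and $|\varepsilon|<r$. Then $\rho(q_0^j)\ge r/2$ for $1\le j\le k/2$, and by symmetry for $1\le j<k$. Call a point \emph{admissible} if it has order $k\in(N,CN]$ and generates an $r/2$-separated subgroup. We have shown that the discs of radius $r/N$ around admissible points cover half of $Q$. By the Vitali covering lemma, $Q$ contains at least $c|Q|N^2/r^2$ disjoint discs of this kind.

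\emph{Step 2: sums over the subgroup.} Fix an admissible $q_0$ of order $k$, and let $Z$ be the group it generates. The function $\sum_{v\in Z}G(xv)$ is the Green function of $E/Z$. After scaling by $\sqrt k$, the tori $E/Z$ have fixed area and no closed geodesic shorter than $\eta/2$. They therefore vary in a compact family. It follows that $\dist(x,Z)=O(r)$ for all $x$, and
\begin{equation}\label{subgroup}
\sum_{v\in Z}G(xv)=\log\big(\sqrt k\,\dist(x,Z)\big)+O(1),\qquad
\sum_{j=1}^{k-1}G(q_0^j)=\tfrac12\log k+O(1).
\end{equation}
The second formula is the limit $x\to1$ of the first.

Substitute $b_5=A^2q/b_1b_2b_3b_4$ in \eqref{logt}. The eleven sums other than $S_k(q)$ take the form $\sum_jG(x_\nu q^j)$, where $j$ runs over $0,\dots,k-1$ or $1,\dots,k$. Each $x_\nu$ is a nonconstant monomial in $A,b_1,\dots,b_4$, and one of them is $A$. On $Y$, each $x_\nu$ has a continuous distribution density, and $Z$ is $r/2$-separated. So, for large $N$, the condition $\dist(x_\nu,Z)<\eta'r$ holds on a proportion $O(\eta'^2)$ of $Y$. We fix $\eta'<\frac14$ so small that on half of $Y$ all eleven distances are at least $\eta'r$, and take a point of this half. At $q=q_0$, each of the eleven sums is then $O(1)$ by \eqref{subgroup}.

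\emph{Step 3: perturbation.} Let $\omega=e^{2\pi i/3}$. Since $\prod_{l=0}^2(v+\omega^lw)=v^3+w^3$ and $G-\log\rho$ is smooth near $1$, we have
\begin{equation}\label{three}
\frac13\sum_{l=0}^2G\big(xe^{\omega^lw}\big)=G(x)+O\big(|w|^2+|w|^3\rho(x)^{-3}\big)
\end{equation}
for small $w$ with $|w|\le\rho(x)/2$. Let $0<|\varepsilon|\le\eta'r/4$. We average \eqref{logt} over the three bases $q=q_0e^{\omega^l\varepsilon/k}$.

Apply \eqref{three} with $w=j\varepsilon/k$ to the eleven sums and to $\sum_{j=1}^{k-1}G(q^j)$. In each sum the points $x$ are $r/2$-separated and satisfy $\rho(x)\ge\eta'r$. So the errors add up to $O(kr^2+r^3\sum\rho(x)^{-3})=O(1)$. The remaining terms satisfy
\[
G(q^k)=\log|\varepsilon|+O(1)\le-\tfrac12\log k+O(1),\qquad G(Aq^{2k})-G(A)=O(1).
\]
Together with \eqref{subgroup}, this shows that the average of $\log|t_k|$ over the three bases is at least $-C$. Hence $|t_k|\ge c$ on at least a third of the disc of radius $\eta'r/4k$ around $q_0$. Summing over the disjoint discs of Step~1 gives \eqref{goal}.
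\end{proof}

\begin{Remark}
Theorems~\ref{thm:main} and \ref{thm:fail} cover every base of infinite order. For the ${}_{10}V_9$ series some cases remain open. We have not decided whether divergence for almost all parameters holds for \emph{every} $q$ with $H=E$. Theorem~\ref{thm:region} leaves out the boundary $\delta=1-2B/\lambda$ when $B>0$, and part (ii) leaves out parameters on the exceptional cosets, which include the terminating series. For disconnected $H$ we have found the region of convergence, but have not written the sum as a product.
\end{Remark}

\end{document}
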